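\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\sgn}{sgn}

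\title[Birational classification]{Rationality and birational classification of multinorm one tori in the solvable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which multinorm one tori with solvable splitting group are rational. Such a torus is rational as soon as it is stably rational, and this is decided by an explicit condition on subfields. For nilpotent groups, retract rationality already implies rationality. This strengthens and extends a theorem of Hasegawa, Kanai and Oki (2025). More generally, we list all retract rational multinorm one tori with solvable splitting group, and classify them up to birational equivalence. The list contains a family attached to exceptional permutation groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field with separable closure $k^{\sep}$. For a variety over $k$, one has
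\begin{center}
rational $\Rightarrow$ stably rational $\Rightarrow$ retract rational.
\end{center}
For an algebraic torus, the last two properties can be read off from a flabby resolution of the character lattice. That method does not control the number of variables to be added, so it does not prove rationality. Voskresenskii conjectured that no variables are needed (see \cite[\S 6.2]{Vos98}).

We consider this question for \emph{multinorm one tori}. Let $\bK=\prod_{i=1}^{r}K_{i}$ be a finite \'etale $k$-algebra, where the $K_i$ are subfields of $k^{\sep}$, and put
\[
T_{\bK/k}:=\Ker(\N_{\bK/k}\colon \Res_{\bK/k}\G_{m}\rightarrow \G_{m}).
\]
Throughout, $L$ denotes the Galois closure of $K_1\cdots K_r$ over $k$, and
\[
G:=\Gal(L/k),\qquad d:=\gcd([K_1:k],\ldots,[K_r:k]).
\]
For the stable and retract rationality of $T_{\bK/k}$ when $r=1$, see \cite{EM75}, \cite{CS77}, \cite{End11} and \cite{HY17}. Our starting point is the following result for arbitrary $r$. Here $D_n=\langle \sigma,\tau\mid \sigma^n=\tau^2=(\sigma\tau)^2=1\rangle$ is the dihedral group of order $2n$.

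\begin{thm}[{Hasegawa--Kanai--Oki \cite[Theorem 1.5]{HKO25}}]\label{thm:hko}
Assume that $G$ is nilpotent. Then the following are equivalent:
\begin{enumerate}
\item $T_{\bK/k}$ is stably rational;
\item $T_{\bK/k}$ is retract rational;
\item up to quasi-trivial direct factors, $T_{\bK/k}$ is isomorphic to $T_{\bK'/k}$, where $\bK'$ is either a cyclic subextension of $L/k$, or the product of the fixed fields of $\tau$ and $\sigma\tau$ in a Galois subextension with group $C_m\times D_{2^{\nu}}$ ($m$ odd, $\nu\geq 1$).
\end{enumerate}
\end{thm}

In \cite{HKO26}, the same authors reduce retract rationality to the Sylow subgroups of $G$. They also decide stable rationality when $d=1$, when all Sylow subgroups of $G$ are cyclic, and when $G$ is dihedral. Florence, Hoshi and Yamasaki \cite{FHY26} show that stable and retract rationality pass to tensor products of algebras whose values of $d$ are coprime. These results do not address rationality itself.

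\subsection{Main theorems}

Our first theorem adds rationality to the list in Theorem \ref{thm:hko}.

\begin{thm}\label{mth1}
If $G$ is nilpotent, then $T_{\bK/k}$ is rational if and only if it is retract rational.
\end{thm}

It is a special case of a result for solvable groups, for which we need some terminology. Let $q>1$ be a power of a prime $p$. We call a separable extension $E/k$ of degree $q$ \emph{affine} if its Galois closure has group $C_q\rtimes C_e$, where $e$ divides $p-1$ and $C_e$ acts faithfully on $C_q$. We then put $e(E):=e$. Thus $e(E)=1$ means that $E/k$ is cyclic, and $e(E)=2$ means that $p$ is odd and the group is $D_q$.

\begin{dfn}\label{dfn:adm}
Let $p$ be a prime divisor of $d$, and $q$ the largest power of $p$ dividing $d$. We say that $\bK$ is \emph{admissible at $p$} if one of the following holds after renumbering the factors.
\begin{itemize}
\item[(A)] There is an affine extension $E_p/k$ of degree $q$ that embeds in every $K_i$.
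\item[(D)] We have $p=2$, $q\geq 4$ and $r\geq 2$, and there is a Galois extension of $k$ with group $D_q$ in which the fixed fields $A_1$ of $\tau$ and $A_2$ of $\sigma\tau$ satisfy:
\begin{itemize}
\item for $j=1,2$, the field $A_j$ embeds in $K_j$ with $[K_j:A_j]$ odd;
\item every $K_i$ contains a copy of $A_1$ or $A_2$.
\end{itemize}
\item[(E)] We have $p=q=2$ and $r\geq 2$, and there are fields $k\subset A_1\subset K_1$ and $k\subset B\subset A_2\subset K_2$ satisfying:
\begin{itemize}
\item $[A_1:k]=[A_2:B]=2$, while $[B:k]$, $[K_1:A_1]$ and $[K_2:A_2]$ are odd;
\item $A_1$ embeds in every factor of $B\otimes_kB$ other than the diagonal one;
\item every $K_i$ has a separable extension of odd degree containing a copy of $A_1$ or $A_2$.
\end{itemize}
\end{itemize}
We say that $\bK$ is \emph{admissible} if it is so at every prime divisor of $d$. In this case, we put
\[
E(\bK):=\bigotimes_{p\mid d,\ p\text{ odd},\ e(E_p)\geq 3}E_p .
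\]
\end{dfn}

The fields $E_p$ are unique up to isomorphism (Lemma \ref{lem:aff}). Hence $E(\bK)$ is a well-defined field extension of $k$, equal to $k$ if the product is empty.

\begin{thm}\label{mth2}
Assume that $G$ is solvable, or more generally $p$-solvable for every prime divisor $p$ of $d$.
\begin{itemize}
\item[(1)] The torus $T_{\bK/k}$ is retract rational if and only if $\bK$ is admissible.
\item[(2)] The following are equivalent:
\begin{enumerate}
\item $T_{\bK/k}$ is rational;
\item $T_{\bK/k}$ is stably rational;
\item $\bK$ is admissible, and $e(E_p)\leq 2$ for every odd prime divisor $p$ of $d$.
\end{enumerate}
\end{itemize}
\end{thm}

Together with Theorem \ref{mth2} (1), the next theorem classifies the retract rational multinorm one tori with solvable splitting group up to birational equivalence. It needs no assumption on Galois groups.

\begin{thm}\label{mth3}
Let $\bK$ and $\bK'$ be admissible \'etale $k$-algebras.
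\begin{itemize}
\item[(1)] The torus $T_{\bK/k}$ is retract rational, and it is birationally equivalent to the product of $T_{E(\bK)/k}$ and an affine space.
\item[(2)] The tori $T_{\bK/k}$ and $T_{\bK'/k}$ are stably birationally equivalent if and only if $E(\bK)\cong E(\bK')$. They are birationally equivalent if and only if, in addition, $\dim_k\bK=\dim_k\bK'$.
\end{itemize}
\end{thm}

\begin{rem}
The condition on $B\otimes_kB$ in (E) says that the action of $G$ on the conjugates of $B$ is exceptional with respect to $\Gal(L/A_1)$, in the sense of \cite{FGS93}. It holds for $B=k$, which gives the case $D_2$ of Theorem \ref{thm:hko}. It also holds if $B$ is a non-Galois cubic field and $A_1$ is its quadratic resolvent. Hence the hypersurface
\[
\N_{A_1/k}(x)=\N_{A_2/k}(y)
\]
is rational for \emph{every} quadratic extension $A_2$ of such a field $B$. For instance, one may take $G=S_4$ and $\Gal(L/A_2)=\langle(12),(34)\rangle$. In this example, $A_2$ has no quadratic subfield and $G$ has no quotient $D_2$.
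\end{rem}

For odd $d$, we can allow many more groups. The following is the only result in this paper that depends on the classification of finite simple groups.

\begin{thm}\label{mth4}
Assume that $d$ is odd. For each prime divisor $p$ of $d$, assume that no composition factor $S$ of $G$ has a cyclic Sylow $p$-subgroup $P_S$ with $(N_S(P_S):C_S(P_S))=2$. Then the three conditions in Theorem \ref{mth2} \emph{(2)} are equivalent.
\end{thm}

\begin{rem}
We do not decide whether stable rationality implies rationality for all multinorm one tori. This would include the norm one torus of a quintic field whose Galois closure has alternating group. That torus is stably rational \cite[Corollary 1.11]{HY17}, and its rationality is recorded as unknown in \cite{Lem15} and \cite{Lem26}.
\end{rem}

We sketch the proofs. The theorems of \cite{HKO25} on $p$-groups tell us how a Sylow subgroup of $G$ acts on $\Hom_k(\bK,k^{\sep})$ if $T_{\bK/k}$ is retract rational. A study of fusion in $p$-solvable groups turns this local information into the subfields of Definition \ref{dfn:adm}. Type (E) appears because a quotient $D_2$ of a Sylow $2$-subgroup need not extend to $G$. For the converse, we split off one prime divisor of $d$ at a time by a birational equivalence which adds no variables (Proposition \ref{prop:split}). This rests on a theorem of Klyachko. The resulting pieces are either rational, or distinguished from each other by Brauer characters.

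\subsection{Application to multinorm equations}

Over a global field, the rationality of a multinorm hypersurface becomes a local question.

\begin{cor}\label{cor:glob}
Let $k$ be a global field, $\bK$ an admissible algebra with $E(\bK)=k$, and $c\in k^{\times}$. Then the variety $\N_{\bK/k}(x)=c$ is rational over $k$ if and only if it has a point over every completion of $k$.
\end{cor}

\begin{oftp}
Section \ref{sect:basic} collects known facts on tori. Section \ref{sect:red} contains the birational reductions, and Section \ref{sect:grp} the group theory. In Section \ref{sect:part}, we prove the rationality of the pieces of types (A), (D) and (E). Theorem \ref{mth3} and Corollary \ref{cor:glob} are proved in Section \ref{sect:pf3}, Theorems \ref{mth1} and \ref{mth2} in Section \ref{sect:pf12}, and Theorem \ref{mth4} in Section \ref{sect:pf4}.
\end{oftp}

\begin{nota}
Embeddings of fields are $k$-embeddings.
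\begin{itemize}
\item For an \'etale $k$-algebra $A$, put $R_A:=\Res_{A/k}\G_m$, $T_A:=T_{A/k}$ and $X(A):=\Hom_k(A,k^{\sep})$.
\item For a finite Galois set $X$, let $\varepsilon\colon\Z[X]\to\Z$ be the augmentation, $I_X:=\Ker\varepsilon$, and $J_X:=\Z[X]/\Z\sum_{x\in X}[x]$. The cocharacter lattice of a torus $T$ is denoted by $X_*(T)$. Thus $X_*(T_A)=I_{X(A)}$ and $X_*(R_A/\G_m)=J_{X(A)}$. Note that
\begin{equation}\label{eq:IJ}
I_X\cong\Ker(\varepsilon\colon J_X\to\Z/\#X\Z).
\end{equation}
\item The symbol $\sim$ means birational equivalence over $k$, and $\A^{*}$ stands for an affine space of some dimension $\geq 0$.
\item The \emph{rotations} in $D_n$ are the elements of $\langle\sigma\rangle$, also for $n=2$. The other elements are the \emph{reflections}.
\end{itemize}
\end{nota}

\section{Basic facts on the rationality of tori}\label{sect:basic}

We say that a homomorphism of tori $T\to V$ is \emph{surjective on points} if $T(k')\to V(k')$ is surjective for every field $k'\supset k$. The following is standard; cf.\ \cite[Proposition 1.5]{Len74}.

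\begin{lem}\label{lem:fib}
Let $1\to S\to T\to V\to 1$ be an exact sequence of $k$-tori.
\begin{enumerate}
\item If $T\to V$ is surjective on points, then $T\sim S\times V$.
\item If $S$ is a direct factor of a quasi-trivial torus, then $T\to V$ is surjective on points.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the generic fibre is an $S$-torsor with a rational point. Assertion (ii) follows from Hilbert's Theorem 90.
\end{proof}

Weil restriction along a finite separable extension preserves rationality. In particular, $R_M/R_A$ is rational for finite separable extensions $M/A/k$, since it is open in $\Res_{A/k}\mathbb{P}^{[M:A]-1}$.

\begin{thm}[{Klyachko \cite{Kly88}; see \cite[Theorem 2.1]{FvG17}}]\label{thm:kly}
Let $k$ be infinite, and let $A$ and $B$ be \'etale $k$-algebras of coprime dimensions. Then the torus $R_{A\otimes B}/R_AR_B$, whose cocharacter lattice is $J_{X(A)}\otimes J_{X(B)}$, is rational.
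\end{thm}

Let $T$ be a torus split by a finite Galois extension with group $\Pi$. There is an exact sequence of $\Pi$-lattices
\begin{equation}\label{eq:cofl}
0\to U_T\to R\to X_*(T)\to 0,
\end{equation}
where $R$ is permutation and $H^1(H,U_T)=0$ for all subgroups $H$ of $\Pi$. It is the dual of a flabby resolution of the character lattice.

\begin{prop}[{\cite[Theorem 3.14]{Sal84}, \cite[\S 2]{CS77}, \cite[Theorem 1.5]{EM75}}]\label{prop:fl}
Let $T$ and $T'$ be tori split by the same extension with group $\Pi$.
\begin{enumerate}
\item The torus $T$ is retract rational if and only if $U_T$ is a direct summand of a permutation lattice.
\item The tori $T$ and $T'$ are stably birationally equivalent if and only if $U_T\oplus R_1\cong U_{T'}\oplus R_2$ for some permutation lattices $R_1$ and $R_2$.
\item If all Sylow subgroups of $\Pi$ are cyclic, then $T$ is retract rational.
\end{enumerate}
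\end{prop}

\section{Multinorm one tori and birational reductions}\label{sect:red}

\subsection{Common subfields}

\begin{lem}\label{lem:aff}
Let $E/k$ be affine of degree $q$, a power of $p$, and let $M'/M/k$ be finite separable extensions with $[M':M]$ prime to $p$. If $E$ embeds in $M'$, then it embeds in $M$. In particular, the field $E_p$ in \emph{(A)} is unique up to isomorphism.
\end{lem}

\begin{proof}
The subgroups of $C_q\rtimes C_e$ of order prime to $p$ are exactly those conjugate to subgroups of $C_e$. Hence $E$ embeds in $M$ if and only if the image of $\Gal(k^{\sep}/M)$ in $C_q\rtimes C_e$ has order prime to $p$. This condition is the same for $M$ and $M'$. For the last assertion, let $E'_p$ be a second choice, and take $M=E'_p$ and $M'=K_i$ with $[K_i:k]/q$ prime to $p$.
\end{proof}

The next lemma is a birational form of a stable equivalence in \cite[\S 4]{HKO26}.

\begin{lem}\label{lem:ind1}
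If a field $E$ of degree $d$ over $k$ embeds in every $K_i$, then $T_{\bK}\sim T_E\times\A^{*}$.
\end{lem}

\begin{proof}
Choose integers $c_i$ with $\sum_i c_i[K_i:E]=1$. Then $z\mapsto(z^{c_i})_i$ is a section of $\N_{\bK/E}$, and hence $T_{\bK}\cong T_E\times\Res_{E/k}T_{\bK/E}$. Moreover, $T_{\bK/E}$ is the quotient of $\Res_{\bK/E}\G_m$ by $\G_m$, acting on the $E$-vector space $K_i$ with weight $c_i$. Take linear coordinates on each $K_i$. The function field of the quotient is generated by a basis of the group of Laurent monomials of weight $0$. So $T_{\bK/E}$ is rational over $E$.
\end{proof}

\subsection{Splitting off one prime}

\begin{prop}\label{prop:split}
Let $k$ be infinite. Write $d=qm$, where $q$ is a power of a prime $p$ and $p\nmid m$. Let $E$ be a field of degree $m$ over $k$ which is embedded in every $K_i$. Let $1\leq s\leq r$, and let $A_i$ be an intermediate field of $K_i/k$ for each $i\leq s$. Assume
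\begin{itemize}
\item[(a)] $[A_1:k]=q$, and $m_i:=[K_i:A_i]$ is prime to $p$ for each $i\leq s$; and
\item[(b)] each of $K_1,\ldots,K_r$ has a separable extension of degree prime to $p$ containing a copy of one of $A_1,\ldots,A_s$.
\end{itemize}
Let $S$ be the torus with cocharacter lattice
\[
\Lambda(m_1,\ldots,m_s):=\Bigl\{(x_i)_i\in\bigoplus_{i\leq s}J_{X(A_i)}\Bigm|\sum_{i\leq s}m_i\varepsilon(x_i)\equiv 0\bmod q\Bigr\}.
\]
Then $T_{\bK}\sim S\times T_E\times\A^{h}$ with $h\geq s-1$. If $s=1$, then $S\cong T_{A_1}$.
\end{prop}

\begin{proof}
The lattice is well defined, since $q$ divides $[A_i:k]$ by (a). The last assertion follows from \eqref{eq:IJ}.

For $i>s$, put $A_i:=k$ and $m_i:=[K_i:k]$. The integers $n_i:=[K_i:E]$ have greatest common divisor $q$. Thus, for each prime $\ell\mid m_1$, some $n_i$ is prime to $\ell$. By the Chinese remainder theorem, there are integers $c_1,\ldots,c_r$ such that
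\[
c_1=1,\qquad c:=\sum_ic_in_i\ \text{ is prime to }m_1.
\]
Note that $q\mid c$ and $m\mid m_1$. Put $\Gamma:=R_{A_1}\times\cdots\times R_{A_r}\times R_E$, and define
\[
\varphi\colon\Gamma\to R_{\bK};\ (a_1,\ldots,a_r,z)\mapsto(a_iz^{c_i})_i .
\]
Then $\nu:=\N_{\bK/k}\circ\varphi$ is given by $\prod_i\N_{A_i/k}(a_i)^{m_i}\cdot\N_{E/k}(z)^{c}$. Its kernel $W$ is a torus, because $\gcd(m_1,c)=1$. Put $V:=R_{\bK}/\varphi(\Gamma)$.

\textbf{Step 1.} We show that $\nu(\Gamma(k'))=\N_{\bK/k}(R_{\bK}(k'))$ for every field $k'\supset k$. Let $C$ be the quotient of the second group by the first. Taking $a_1$ to be a scalar, we see that $qm_1$ kills $C$. Every norm from $\bK$ is a norm from $E$, so $c$ kills $C$. If $M/K_i$ is as in (b) and contains $A_j$, then
\[
\N_{K_i/k}(x)^{[M:K_i]m_j}=\N_{A_j/k}(\N_{M/A_j}(x))^{m_j}
\]
for $x\in R_{K_i}(k')$. So an integer prime to $p$ kills $C$. These three integers have no common prime divisor, and hence $C=1$.

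\textbf{Step 2.} Since $q$ and $m$ are coprime, $A_1\otimes_kE$ is a subfield of $K_1$. Hence $a_1z=1$ forces $z$ to be a scalar, and
\[
\Ker\varphi=\{(t^{-c_1},\ldots,t^{-c_r},t)\mid t\in\G_m\}\cong\G_m
\]
as group schemes. If $uq+vm=1$, then the character $\N_{A_1/k}(a_1)^{-u}\N_{E/k}(z)^{v}$ is a retraction of $\Gamma$ onto this kernel. So $\varphi(\Gamma)$ is a direct factor of $\Gamma$, and $R_{\bK}\to V$ is surjective on points. By Step 1, $T_{\bK}\to V$ is also surjective on points. Its kernel is $W/\G_m$, so Lemma \ref{lem:fib} gives
\[
T_{\bK}\sim (W/\G_m)\times V.
\]

\textbf{Step 3.} We show that $V$ is rational. Put $\Gamma_1:=R_{A_1}R_E\subset R_{K_1}$. As in Step 2, it is a direct factor of $R_{A_1}\times R_E$. There are exact sequences
\begin{gather*}
1\to\prod_{i\geq 2}R_{K_i}/R_{A_i}\to V\to R_{K_1}/\Gamma_1\to 1,\\
1\to R_{A_1\otimes E}/\Gamma_1\to R_{K_1}/\Gamma_1\to R_{K_1}/R_{A_1\otimes E}\to 1.
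\end{gather*}
The maps from $R_{K_1}$ to the two right-hand terms are surjective on points, and they factor through the middle terms. Hence Lemma \ref{lem:fib} (i) applies to both sequences. Now $V$ is rational by Theorem \ref{thm:kly}.

\textbf{Step 4.} Let $W_0$ be the maximal split subtorus of $W$. Then $W/\G_m\sim W/W_0\times\A^{*}$. We claim that $W/W_0\cong S\times T_E$.

The lattice $X_*(W)$ is the kernel of the linear form $\sum_im_i\varepsilon(x_i)+c\varepsilon(y)$ on $X_*(\Gamma)=\bigoplus_i\Z[X(A_i)]\oplus\Z[X(E)]$. The values of this form on the Galois invariants are generated by the $[K_i:k]$ and $cm$, so they form the group $d\Z$. Dividing by the invariants, we get
\[
X_*(W/W_0)=\Bigl\{((x_i)_i,y)\in\bigoplus_{i\leq s}J_{X(A_i)}\oplus J_{X(E)}\Bigm|\sum_{i\leq s}m_i\varepsilon(x_i)+c\varepsilon(y)\equiv 0\bmod d\Bigr\}.
\]
Modulo $q$, this is the congruence defining $\Lambda(m_1,\ldots,m_s)$. To treat it modulo $m$, let $\psi_i\colon\Z[X(A_i)]\to\Z[X(E)]$ be induced by the restriction of $\N_{K_i/E}$ to $R_{A_i}$. It satisfies $\varepsilon\psi_i=m_i\varepsilon$. It preserves invariants, so it induces a map $J_{X(A_i)}\to J_{X(E)}$. Choose $c'$ with $cc'\equiv 1\bmod m$, and make the invertible change of variable
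\[
y':=y+c'\sum_{i\leq s}\psi_i(x_i).
\]
The congruence modulo $m$ becomes $\varepsilon(y')\equiv 0$. The claim follows from \eqref{eq:IJ}.

We have shown that $T_{\bK}\sim S\times T_E\times\A^h$ for some $h$. Since $[K_1:k]\geq qm$, a comparison of dimensions gives
\[
h=\dim_k\bK-\sum_{i\leq s}[A_i:k]+s-m\geq(q-1)(m-1)+s-1.\qedhere
\]
\end{proof}

\section{$p$-solvable groups}\label{sect:grp}

In this section, $G$ is any finite group, $P$ a Sylow $p$-subgroup of $G$, and $N$ a proper normal subgroup of $P$. A subset $\Sigma$ of $P$ is \emph{strongly closed} if it contains every element of $P$ that is $G$-conjugate to one of its elements. We call $G$ \emph{$N$-faithful} if $M=\{1\}$ is the only normal subgroup of $G$ with $M\cap P\subset N$. The reduction to this case is a usual device in the study of strongly closed subgroups; cf.\ \cite{FF09}.

\begin{lem}\label{lem:quot}
Let $M$ be a normal subgroup of $G$ with $M\cap P\subset N$, and denote images in $G/M$ by bars. Then $\ol P/\ol N\cong P/N$. If $\Sigma\subset P$ is a strongly closed union of cosets of $N$, then $\ol\Sigma$ is strongly closed. If $M$ is maximal among such subgroups, then $\ol G$ is $\ol N$-faithful.
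\end{lem}

\begin{proof}
The first and last assertions follow from $P\cap NM=N$. Let $x\in P$, and suppose that $xM$ contains a conjugate of an element of $\Sigma$. By Sylow's theorem in $PM$, some $M$-conjugate $x'$ of it lies in $P$. Then $x'\in\Sigma$ and $x'\in xM\cap P\subset xN$. Hence $x\in\Sigma$.
\end{proof}

Put $O:=O_p(G)$, the largest normal $p$-subgroup of $G$. An $N$-faithful group has no non-trivial normal subgroup of order prime to $p$. If it is also $p$-solvable, then the lemma of Hall and Higman \cite[Theorem 6.3.2]{Gor80} gives
\begin{equation}\label{eq:hh}
C_G(O)\subset O.
\end{equation}

\subsection{Cyclic quotients}

\begin{prop}\label{prop:cyc}
Assume that $G$ is $p$-solvable, $N$ is strongly closed, and $P/N$ is cyclic of order $q$. Then there is a surjection $\rho\colon G\to C_q\rtimes C_e$ with $P\cap\Ker\rho=N$, where $e\mid p-1$ and $C_e$ acts faithfully.
\end{prop}

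\begin{proof}
By Lemma \ref{lem:quot}, we may assume that $G$ is $N$-faithful. The group $O\cap N$ is normal in $G$, so it is trivial. Hence $[O,P]\subset O\cap N=\{1\}$, and \eqref{eq:hh} gives $P=O$ and $N=\{1\}$. Now $G/P$ has order prime to $p$ and acts faithfully on $P\cong C_q$. So it is cyclic of order dividing $p-1$, and the extension splits.
\end{proof}

\subsection{Dihedral quotients}

In this subsection, $p=2$ and $G$ is $2$-solvable. We fix a surjection $\rho\colon P\to D_q$ with kernel $N$, where $q\geq 2$, and assume that
\[
\Sigma:=\rho^{-1}(\langle\sigma\rangle\setminus\{1\})
\]
is strongly closed. If $q=2$, we write $\rho=(\chi_1,\chi_2)$ with $\chi_j\colon P\to\{\pm1\}$, in such a way that $\Sigma$ is defined by $\chi_1=\chi_2=-1$.

\begin{lem}\label{lem:dih}
Assume that $G$ is $N$-faithful and $G\neq P$. Then $q=2$, and $O\cap N$ is not normal in $G$. Exactly one of $\chi_1$ and $\chi_2$ is trivial on $O$, and this character extends to $G$.
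\end{lem}

\begin{proof}
Suppose that $O$ meets $\Sigma$, and put $O^+:=O\cap\rho^{-1}(\langle\sigma\rangle)$. The set $O\cap\Sigma$ is stable under $G$-conjugation. It is the complement in $O^+$ of the proper subgroup $O\cap N$, so it generates $O^+$. Hence $O^+$ and $O\cap N$ are normal in $G$. Therefore $O\cap N=\{1\}$, and $O^+$ is cyclic of index at most $2$ in $O$. An element of odd order acts trivially on $O^+$ and $O/O^+$, and hence on $O$. By \eqref{eq:hh}, we get $G=P$, a contradiction.

Thus $\rho(O)$ is a normal subgroup of $D_q$ with no non-trivial rotation. It is non-trivial, since $O\neq\{1\}$ by \eqref{eq:hh} and $G$ is $N$-faithful. So it is generated by a central reflection. Therefore $q=2$, and exactly one $\chi_j$ is trivial on $O$. For $x\in P$, we have $\chi_j(x)=-1$ if and only if $xO$ meets $\Sigma$. Hence $\chi_j$ takes the same value on $G$-conjugate elements of $P$. It extends to $G$ by the focal subgroup theorem \cite[Theorem 7.3.4]{Gor80}. Finally, if $O\cap N$ were normal in $G$, then $O$ would have order $2$ and be central, contrary to \eqref{eq:hh}.
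\end{proof}

\begin{prop}\label{prop:dih}
If $q\geq 4$, then $\rho$ extends to a homomorphism $G\to D_q$. If $q=2$, then, possibly after exchanging $\chi_1$ and $\chi_2$, the character $\chi_1$ extends to $G$, and there is a subgroup $G_0\supset P$ such that
\begin{itemize}
\item[(a)] $\chi_2$ extends to $G_0$;
\item[(b)] $\chi_1$ is trivial on $G_0\cap gG_0g^{-1}$ for every $g\in G\setminus G_0$; and
\item[(c)] $G_0$ contains every subgroup of $G$ having $P_2:=\Ker(\chi_2|_P)$ as a Sylow $2$-subgroup.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:dih} to the quotient of $G$ by a maximal $M$ as in Lemma \ref{lem:quot}. Either this quotient is a $2$-group, and then $\rho$ extends to $G$, or $q=2$ and some $\chi_j$ extends to $G$. It remains to construct $G_0$, assuming that $q=2$ and $\chi_1$ extends. We use induction on $\#G$.

If $\chi_2$ extends to $G$, take $G_0=G$. If there is a non-trivial normal subgroup $M$ with $M\cap P\subset N$, then $\chi_1$ is trivial on $M$, and we take the preimage of the subgroup obtained for $G/M$. In the remaining case, Lemma \ref{lem:dih} shows that $\chi_1$ is trivial on $O$, that $\chi_2$ is not, and that
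\[
G_1:=N_G(O\cap N)
\]
is a proper subgroup containing $P$. It is enough to prove (b) and (c) for $G_1$ in place of $G_0$. Indeed, the subgroup $G_0\subset G_1$ given by the induction hypothesis then has all three properties in $G$.

For (b), let $\widetilde\Sigma$ be the union of the conjugates of $\Sigma$, and put
\[
O_x:=\{u^{-1}v\mid u,v\in xO\cap\widetilde\Sigma\}\qquad(x\in G).
\]
Then $O_{gxg^{-1}}=gO_xg^{-1}$ for $g\in G$. If $x\in P$ and $\chi_1(x)=-1$, then $xO\cap\widetilde\Sigma=xO\cap\Sigma$ is a coset of $O\cap N$, so $O_x=O\cap N$. By Sylow's theorem, this equality holds for every $2$-element $x\in G_1$ with $\chi_1(x)=-1$. If $\chi_1$ is non-trivial on $G_1\cap gG_1g^{-1}$, choose such an $x$ in this intersection. Then $O\cap N=O_x=g(O\cap N)g^{-1}$, that is, $g\in G_1$.

For (c), let $H$ have $P_2$ as a Sylow $2$-subgroup. The normal $2$-subgroup $H\cap O$ of $H$ lies in $P_2$. Hence $H\cap O=P_2\cap O=O\cap N$, and so $H\subset G_1$.
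\end{proof}

\section{Rationality of particular tori}\label{sect:part}

\subsection{Types (A) and (D)}

The lattice identifications in this subsection are elementary. For that in Lemma \ref{lem:ratA}, compare \cite{Lem15}. The exact sequence in Proposition \ref{prop:ratD} is a variant of \cite[Theorem 6.1]{HKO25}.

\begin{lem}\label{lem:ratA}
If $E/k$ is cyclic, or affine with $e(E)=2$, then $T_E$ is rational.
\end{lem}

\begin{proof}
In the cyclic case, $T_E\cong R_E/\G_m$. In the other case, $k$ is infinite, and $X(E)=\Z/q\Z$ with $q$ odd, on which $D_q$ acts by $y\mapsto\pm y+b$. Let $F$ be the quadratic subfield of the Galois closure. The map $[y]\mapsto[y+1]-[y-1]$ induces an isomorphism $J_{X(E)}\otimes J_{X(F)}\cong I_{X(E)}$, because $J_{X(F)}$ is the sign lattice and $2$ generates $\Z/q\Z$. Now apply Theorem \ref{thm:kly}.
\end{proof}

In the next two propositions, $m_1$ and $m_2$ are odd integers, and $S$ is the torus with cocharacter lattice $\Lambda(m_1,m_2)$ attached to $A_1$ and $A_2$ as in Proposition \ref{prop:split}. In both cases, $\gcd([A_1:k],[A_2:k])=q$. Hence $\Lambda(1,1)$ is the quotient of $I_{X(A_1\times A_2)}$ by its invariants, which have rank one. By Lemma \ref{lem:fib},
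\begin{equation}\label{eq:unw}
\Lambda(m_1,m_2)\cong\Lambda(1,1)\quad\Longrightarrow\quad S\times\A^1\sim T_{A_1\times A_2}.
\end{equation}

\begin{prop}\label{prop:ratD}
For $A_1$ and $A_2$ as in \emph{(D)}, the variety $S\times\A^1$ is rational.
\end{prop}

\begin{proof}
Let $M/k$ be the Galois extension with group $D_q$. The restriction of $\N_{M/A_2}$ to $R_{A_1}$ induces a map $\alpha\colon\Z[X(A_1)]\to\Z[X(A_2)]$ with $\varepsilon\alpha=2\varepsilon$. Choose $j$ with $m_2(1+2j)\equiv m_1\bmod q$. Then $(x_1,x_2)\mapsto(x_1,x_2+j\alpha(x_1))$ is an isomorphism $\Lambda(m_1,m_2)\cong\Lambda(1,1)$.

Consider the graph with vertices $D_q/\langle\tau\rangle\sqcup D_q/\langle\sigma\tau\rangle$, in which each $g\in D_q$ is an edge from $g\langle\tau\rangle$ to $g\langle\sigma\tau\rangle$. It is a cycle of length $2q$. Its chain complex gives an exact sequence
\[
0\to\Z\sum_{g\in D_q}\sgn(g)g\to\Z[D_q]\to I_{X(A_1\times A_2)}\to 0,
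\]
where $\sgn$ is the character with kernel $\langle\sigma\rangle$. Thus $T_{A_1\times A_2}\cong R_M/T_F$, where $F:=M^{\langle\sigma\rangle}$. This torus is an extension of $R_M/R_F$ by $R_F/T_F\cong\G_m$, so it is rational. We conclude by \eqref{eq:unw}.
\end{proof}

\subsection{Type (E)}

\begin{prop}\label{prop:ratE}
For $A_1$ and $B\subset A_2$ as in \emph{(E)}, the variety $S\times\A^1$ is rational.
\end{prop}

\begin{proof}
Since $q=2$, we have $\Lambda(m_1,m_2)=\Lambda(1,1)$. Put $F:=A_1$, $F':=F\otimes_kB$ and $b:=[B:k]$. Consider the tori
\begin{align*}
T&:=\{(x,y)\in R_F\times R_{A_2}\mid\N_{F/k}(x)=\N_{A_2/k}(y)\}\cong T_{A_1\times A_2},\\
T'&:=\{(x',y)\in R_{F'}\times R_{A_2}\mid\N_{F'/B}(x')=\N_{A_2/B}(y)\}.
\end{align*}
By \eqref{eq:unw}, we must show that $T$ is rational. Embed $R_B$ in $T$ by $t\mapsto(\N_{B/k}(t),t)$, and in $T'$ by $t\mapsto(t,t)$. Let $U$ and $U'$ be the quotients. Then $T\sim U\times\A^b$. Moreover, $U'$ is rational, since it is the Weil restriction of an open subset of a smooth quadric surface over $B$ with a rational point.

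The coordinate $y$ maps both $U$ and $U'$ onto $V:=R_{A_2}/R_B$. The kernels are $T_F$ and $\Res_{B/k}T_{F'/B}$, which are rational of dimensions $1$ and $b$.

We claim that $U(k')$ and $U'(k')$ have the same image in $V(k')$ for every field $k'\supset k$. By Lemma \ref{lem:fib} (ii), points of $U$, $U'$ and $V$ lift to $T$, $T'$ and $R_{A_2}$, respectively. So it suffices to prove, for $z\in R_B(k')$, that
\[
\N_{B/k}(z)\in\N_{F/k}(R_F(k'))\iff z\in\N_{F'/B}(R_{F'}(k')),
\]
and to apply this to $z=\N_{A_2/B}(y)$. The implication $\Leftarrow$ is the transitivity of norms. For $\Rightarrow$, regard $B\otimes_kB$ as a $B$-algebra through the first factor, and write it as $B\times C$, where $B$ is the diagonal factor. By (E), the algebra $C$ is an $F'$-algebra. If $z_C$ denotes the component of $1\otimes z$ in $C\otimes_kk'$, then
\[
\N_{B/k}(z)=\N_{(B\otimes B)/B}(1\otimes z)=z\cdot\N_{F'/B}(\N_{C/F'}(z_C)).
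\]
If the left-hand side equals $\N_{F/k}(x)=\N_{F'/B}(x)$, then $z$ is a norm from $F'$. This proves the claim.

By the claim, both projections of the torus $U\times_VU'$ are surjective on points. Hence Lemma \ref{lem:fib} gives
\[
T\sim U\times\A^b\sim U\times_VU'\sim U'\times\A^1,
\]
which is rational.
\end{proof}

\section{Proof of Theorem \ref{mth3}}\label{sect:pf3}

\subsection{First step: The decomposition}

\begin{prop}\label{prop:dec}
If $\bK$ is admissible, then
\[
T_{\bK}\sim\prod_{e(E_p)\geq 3}T_{E_p}\times\A^{*}.
\]
\end{prop}

\begin{proof}
If $k$ is finite, then its extension of degree $d$ is cyclic and embeds in every $K_i$. So $T_{\bK}$ is rational by Lemmas \ref{lem:ind1} and \ref{lem:ratA}, and the product is empty.

Let $k$ be infinite. Let $E$ be the tensor product of the $E_p$, over all primes $p\mid d$ at which (A) holds. Since their degrees are coprime, $E$ is a field, and it embeds in every $K_i$. We claim that $T_{\bK}\sim T_E\times\A^{*}$. If (A) holds at all primes dividing $d$, this is Lemma \ref{lem:ind1}. Otherwise, (D) or (E) holds at $2$, and $[E:k]$ is the odd part of $d$. Proposition \ref{prop:split} with $p=s=2$ gives $T_{\bK}\sim S\times T_E\times\A^h$ with $h\geq 1$. The claim now follows from Propositions \ref{prop:ratD} and \ref{prop:ratE}.

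Applying Proposition \ref{prop:split} repeatedly with $r=s=1$, we get $T_E\sim\prod_pT_{E_p}\times\A^{*}$. The factors with $e(E_p)\leq 2$ are rational by Lemma \ref{lem:ratA}.
\end{proof}

\subsection{Second step: A stable birational invariant}

We use the Brauer construction; see \cite{Bro85}. Let $\Pi$ be the group of a finite Galois extension of $k$. Fix a $p$-subgroup $Q$ of $\Pi$ and an element $\gamma\in N_{\Pi}(Q)$ of order prime to $p$, and put $H:=Q\langle\gamma\rangle$. For a $\Z_p[H]$-lattice $U$, let $\beta(U)\in\ol{\Q}_p$ be the sum of the Teichm\"uller lifts of the eigenvalues of $\gamma$ on
\[
U^Q\Big/\Bigl(pU^Q+\sum_{Q'\subsetneq Q}\Tr_{Q/Q'}U^{Q'}\Bigr).
\]
Then $\beta$ is additive in direct sums. For $U=\Z_p[X]$, this quotient is $\mathbb{F}_p[X^Q]$. Hence, for a character $\omega\colon H/Q\to\Z_p^{\times}$,
\begin{equation}\label{eq:beta}
\beta(\Z_p[X]\otimes\omega)=\omega(\gamma)\cdot\#X^H.
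\end{equation}
For a retract rational torus $T$ split by the given extension, put
\[
\beta(T):=\beta(U_T\otimes\Z_p)\in\ol{\Q}_p/\Z .
\]
By \eqref{eq:beta} and Proposition \ref{prop:fl} (ii), this is a stable birational invariant, and it is additive in products.

Let $E$ be an affine subextension of degree $q$, a power of $p$. Then $X(E)$ can be identified with $\Z/q\Z$ so that $g\in\Pi$ acts by $y\mapsto\omega_E(g)y+b(g)$, where $\omega_E\colon\Pi\to\Z_p^{\times}$ is a character of order $e(E)$. The group $Q$ acts by translations, so it acts either trivially or without fixed points.

\begin{lem}\label{lem:beta}
Let $E$ be an affine subextension, of any prime power degree $q$.
\begin{enumerate}
\item If $Q$ has a fixed point on $X(E)$, then $\beta(T_E)=0$.
\item Otherwise, $q$ is a power of $p$, and $\beta(T_E)=\omega_E(\gamma)\bmod\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The torus $T_E$ is retract rational by Proposition \ref{prop:fl} (iii), applied to the Galois closure of $E$. Put $Y:=X(E)$. Suppose that
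\[
0\to U'\to R'\to I_Y\otimes\Z_p\to 0
\]
is exact, where $U'$ and $R'$ are direct summands of permutation $\Z_p[H]$-lattices. Extensions between such lattices split. By Proposition \ref{prop:fl} (i), the fibre product with \eqref{eq:cofl} therefore gives $(U_{T_E}\otimes\Z_p)\oplus R'\cong U'\oplus(R\otimes\Z_p)$. Hence $\beta(T_E)=\beta(U')-\beta(R')\bmod\Z$.

(i): Some $H$-orbit in $Y$ has size prime to $p$. So $(I_Y\otimes\Z_p)\oplus\Z_p\cong\Z_p[Y]$, and we may take $U'=0$ and $R'=I_Y\otimes\Z_p$.

(ii): Clearly $p\mid\#Y$. Put $e:=e(E)$, and let $\mu_e\subset\Z_p^{\times}$ be the group of $e$-th roots of unity. The map
\[
f\colon\Z_p[Y]\otimes\omega_E\to I_Y\otimes\Z_p;\ [y]\mapsto\sum_{\zeta\in\mu_e}\zeta^{-1}([y+\zeta]-[y])
\]
is $\Pi$-equivariant. Identify $\Z_p[Y]$ with the local ring $\Z_p[t]/(t^q-1)$. Then $f$ is the multiplication by $\sum_{\zeta}\zeta^{-1}(t^{\zeta}-1)=(t-1)u$, where $\varepsilon(u)\equiv e\bmod p$. So $u$ is a unit. Hence $f$ is surjective, and its kernel is $\Z_p\otimes\omega_E$. Since $\omega_E$ has order prime to $p$, we may take $R'=\Z_p[Y]\otimes\omega_E$ and $U'=\Z_p\otimes\omega_E$. Now apply \eqref{eq:beta}.
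\end{proof}

\begin{proof}[Proof of Theorem \ref{mth3}]
(1): Each $T_{E_p}$ is retract rational, and hence so is $T_{\bK}$ by Proposition \ref{prop:dec}. The field $E(\bK)$ is admissible, it has the same fields $E_p$ with $e(E_p)\geq 3$, and its degree is at most $\dim_k\bK$. Applying Proposition \ref{prop:dec} to both algebras, we get $T_{\bK}\sim T_{E(\bK)}\times\A^{*}$.

(2): By (1), we only need to show that $E(\bK)\cong E(\bK')$ if the two tori are stably birationally equivalent. Let $\widetilde L/k$ be a finite Galois extension containing all factors of $\bK$ and $\bK'$, with group $\Pi$. Let $E_p$ be one of the tensor factors of $E(\bK)$, and put $\omega:=\omega_{E_p}$. Let $E'$ be the tensor factor of $E(\bK')$ at the same prime $p$, or $k$ if there is none.

Let $M$ be the kernel of the action of $\Pi$ on $X(E')$, and $Q$ a Sylow $p$-subgroup of $M$. Then $Q$ is also a Sylow $p$-subgroup of the normal subgroup $M\cap\Ker\omega$. The Frattini argument gives $\omega(N_{\Pi}(Q))=\omega(\Pi)$. So there is $\gamma\in N_{\Pi}(Q)$ of order prime to $p$ such that $\omega(\gamma)$ has order $e(E_p)\geq 3$. In particular, $\omega(\gamma)\notin\Z$.

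For this pair $(Q,\gamma)$, Proposition \ref{prop:dec} and Lemma \ref{lem:beta} (i) give $\beta(T_{\bK'})=0$ and $\beta(T_{\bK})=\beta(T_{E_p})$. Hence $Q$ acts trivially on $X(E_p)$ by Lemma \ref{lem:beta} (ii). Thus $E_p$ embeds in $\widetilde L^Q$, whose degree over $E'$ is prime to $p$. By Lemma \ref{lem:aff}, the field $E_p$ embeds in $E'$. Exchanging the roles of $\bK$ and $\bK'$, we obtain $E(\bK)\cong E(\bK')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:glob}]
The variety is a torsor under $T_{\bK}$, which is rational by Theorem \ref{mth3}. Torsors under rational tori satisfy the Hasse principle by \cite[Theorem 5]{Vos69}, and a torsor with a $k$-point is isomorphic to $T_{\bK}$. Conversely, a rational variety over an infinite field has a rational point.
\end{proof}

\section{Proof of Theorems \ref{mth1} and \ref{mth2}}\label{sect:pf12}

Put $X:=X(\bK)$. Let $p$ be a prime divisor of $d$, let $q$ be the largest power of $p$ dividing $d$, and let $P$ be a Sylow $p$-subgroup of $G=\Gal(L/k)$. We use the results of \cite{HKO25} in the following form.

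\begin{prop}[{\cite[Theorems 1.2 and 1.3]{HKO25}}]\label{prop:syl}
If $T_{\bK}$ is retract rational, then one of the following holds.
\begin{itemize}
\item[(I)] There is a normal subgroup $N$ of $P$ with $P/N\cong C_q$ such that a subgroup of $P$ has a fixed point on $X$ if and only if it lies in $N$.
\item[(II)] We have $p=2$, and there is a surjection $\rho\colon P\to D_q$ such that a subgroup of $P$ has a fixed point on $X$ if and only if its image contains no non-trivial rotation.
\end{itemize}
\end{prop}

\begin{proof}
The torus remains retract rational over $L^P$. By \cite[Proposition 3.18]{HKO25}, we may discard $P$-orbits until one is left for each conjugacy class of maximal stabilizers. The cited theorems say that what is left is either a regular orbit of a cyclic quotient $C_{q'}$ of $P$, or $D_{q'}/\langle\tau\rangle\sqcup D_{q'}/\langle\sigma\tau\rangle$ for a dihedral quotient, with $p=2$ and $q'\geq 2$. This gives (I) or (II) with $q'$ in place of $q$. All $P$-orbits have size divisible by $q'$, so $q'\mid q$. If the $P$-orbit of a point has size $q'$, then the $p$-part of the size of its $G$-orbit is at most $q'$. Hence $q'=q$.
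\end{proof}

\begin{prop}\label{prop:nec}
If $T_{\bK}$ is retract rational and $G$ is $p$-solvable, then $\bK$ is admissible at $p$.
\end{prop}

\begin{proof}
Replacing each $K_i$ by a conjugate, we may assume that $Q_i:=P\cap\Gal(L/K_i)$ is a Sylow $p$-subgroup of $\Gal(L/K_i)$. Then $Q_i$ has a fixed point on $X$, and $[L^{Q_i}:K_i]$ is prime to $p$.

\textbf{Case 1.~(I) holds.}
The group $N$ consists of the elements of $P$ having a fixed point, so it is strongly closed. Take $\rho$ as in Proposition \ref{prop:cyc}, and let $E_p$ be the fixed field of $\rho^{-1}(C_e)$. It is affine of degree $q$. Since $Q_i\subset N$, we have $E_p\subset L^{Q_i}$. So $E_p$ embeds in $K_i$ by Lemma \ref{lem:aff}, and (A) holds.

\smallskip
Now assume (II). The set $\Sigma$ of Section \ref{sect:grp} consists of the elements of $P$ without fixed points. So it is strongly closed, and Proposition \ref{prop:dih} applies. Let $P_1$ and $P_2$ be the preimages in $P$ of $\langle\tau\rangle$ and $\langle\sigma\tau\rangle$. If $q=2$, we number them so that $P_j=\Ker(\chi_j|_P)$. Each $P_j$ fixes a point $x_j\in X$; let $H_j$ be the stabilizer of $x_j$ in $G$. Since $(P:P_j)=q$ divides $(G:H_j)$, the group $P_j$ is a Sylow $2$-subgroup of $H_j$. In particular, $(G:H_j)/q$ is odd.

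\textbf{Case 2.~(II) holds and $q\geq 4$.}
Extend $\rho$ to $G$, and let $A_1$ and $A_2$ be the fixed fields of $\rho^{-1}(\langle\tau\rangle)$ and $\rho^{-1}(\langle\sigma\tau\rangle)$. A subgroup of $G$ has the same image in $D_q$ as its Sylow $2$-subgroup. Hence $\rho(H_1)=\langle\tau\rangle$ and $\rho(H_2)=\langle\sigma\tau\rangle$. These are not conjugate, so $x_1$ and $x_2$ belong to different factors of $\bK$, which contain $A_1$ and $A_2$ with odd degree. Likewise, $\rho(\Gal(L/K_i))=\rho(Q_i)$ is trivial or generated by a reflection. So $K_i$ contains a copy of $A_1$ or $A_2$, and (D) holds.

\textbf{Case 3.~(II) holds and $q=2$.}
Take $G_0$ as in Proposition \ref{prop:dih}. Let $A_1$, $B$ and $A_2$ be the fixed fields of $\Ker(\chi_1|_G)$, $G_0$ and $\Ker(\chi_2|_{G_0})$, respectively. Then $[B:k]$ is odd. The non-diagonal factors of $B\otimes_kB$ are fixed fields of groups $G_0\cap gG_0g^{-1}$ with $g\notin G_0$, so they contain $A_1$ by (b).

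The character $\chi_1$ is trivial on $H_1$, since it is so on $P_1$. We have $H_2\subset G_0$ by (c), and $\chi_2$ is trivial on $H_2$ for the same reason. As $\chi_1$ is non-trivial on $H_2$, the points $x_1$ and $x_2$ belong to different factors of $\bK$, which contain $A_1$ and $A_2$ with odd degree. Finally, each $Q_i$ lies in $P_1$ or $P_2$, so $L^{Q_i}$ contains $A_1$ or $A_2$. Hence (E) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth2}]
Assertion (1) follows from Proposition \ref{prop:nec} and Theorem \ref{mth3} (1). In (2), the implication (i) $\Rightarrow$ (ii) is clear, and (iii) $\Rightarrow$ (i) follows from Theorem \ref{mth3} (1). If (ii) holds, then $\bK$ is admissible by (1). Theorem \ref{mth3} (2) with $\bK'=k$ gives $E(\bK)=k$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth1}]
Let $T_{\bK}$ be retract rational. Then $\bK$ is admissible by Theorem \ref{mth2} (1). The group $C_q\rtimes C_e$ attached to $E_p$ is a quotient of $G$, so it is nilpotent, and $e=1$. Hence $T_{\bK}$ is rational by Theorem \ref{mth2} (2).
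\end{proof}

\section{Proof of Theorem \ref{mth4}}\label{sect:pf4}

We need the following part of the classification of strongly closed subgroups by Flores and Foote.

\begin{prop}[{\cite[Theorem 1.2]{FF09}}]\label{prop:ff}
Let $p$ be odd, $P_S$ a Sylow $p$-subgroup of a finite simple group $S$, and $N_0$ a strongly closed subgroup with $\{1\}\neq N_0\neq P_S$. Then either $P_S$ and $N_0$ are homocyclic abelian of the same rank, or $P_S$ is non-abelian and $N_0$ lies in its center or in its commutator subgroup.
\end{prop}

In particular, if $P_S$ has a proper strongly closed subgroup with cyclic quotient, then $P_S$ is cyclic.

\begin{proof}[Proof of Theorem \ref{mth4}]
Assume that $T_{\bK}$ is stably rational. By Theorem \ref{mth3}, it suffices to prove that $\bK$ is admissible at each prime $p\mid d$. Since $p$ is odd, (I) of Proposition \ref{prop:syl} holds. Let $\ol G$ be an $\ol N$-faithful quotient of $G$ as in Lemma \ref{lem:quot}, and put $O:=O_p(\ol G)$. Then $O\cap\ol N=\{1\}$, and $O$ is the Fitting subgroup of $\ol G$.

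If $\ol G$ has no component, that is, no subnormal quasisimple subgroup, then $C_{\ol G}(O)\subset O$ by \cite[(31.13)]{Asc00}. This inclusion was the only use of $p$-solvability in Proposition \ref{prop:cyc} and in Case 1 of Proposition \ref{prop:nec}. So (A) holds in this case.

Suppose that $\ol G$ has components. Their product is a non-trivial normal subgroup, and its intersection with $\ol P$ is generated by the intersections of the components with $\ol P$. Hence there is a component $S$ whose Sylow subgroup $P_S:=S\cap\ol P$ is not contained in $\ol N$. The center $Z(S)$ lies in $O$. The transfer $S\to P_S/[P_S,P_S]$ is trivial, and it raises central elements to a power prime to $p$. So $Z(S)\subset[P_S,P_S]\subset\ol N$. Therefore $Z(S)=\{1\}$, and $S$ is a composition factor of $G$.

Proposition \ref{prop:ff}, applied to $S\cap\ol N$, shows that $P_S$ is cyclic. Put $e:=(N_S(P_S):C_S(P_S))$, a divisor of $p-1$. Burnside's transfer theorem gives $e\neq 1$, so $e\geq 3$ by assumption.

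Let $\widetilde S$ be the preimage of $S$ in $G$, and put $P':=P\cap\widetilde S$, a Sylow $p$-subgroup of $\widetilde S$. By the Frattini argument, there is $\gamma\in N_{\widetilde S}(P')$ of order prime to $p$ which induces an automorphism of order $e$ on $P_S$. Put $H:=P'\langle\gamma\rangle$ and $N':=N\cap P'$. Then $P'/N'\cong P_S/(S\cap\ol N)$ is cyclic of some order $q'>1$, and $\gamma$ acts on it with order $e$. This gives a surjection $H\to C_{q'}\rtimes C_e$ whose kernel meets $P'$ in $N'$.

A subgroup of $P'$ has a fixed point on $X$ if and only if it lies in $N'$. As in Section \ref{sect:pf12}, the algebra $\bK\otimes_kL^H$ over $L^H$ therefore satisfies (A) at $p$, with an affine field $E_p$ of degree $q'$ such that $e(E_p)=e\geq 3$. Since $H$ is solvable, Theorem \ref{mth2} shows that $T_{\bK}$ is not stably rational over $L^H$. This contradiction completes the proof.
\end{proof}

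\end{document}
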